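\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,bm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\chat}{\widehat{c}}
\newcommand{\cred}{c^+_{\mathrm{red}}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\HFKhat}{\widehat{HFK}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\Top}{\mathrm{top}}

\begin{document}

\title{Contact Invariants of Admissible Transverse Surgeries}
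\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any null-homologous transverse knot, we decide whether all of its admissible transverse surgeries have non-zero Heegaard Floer contact class. The answer depends on how its LOSS invariant lifts to the full knot Floer complex. This removes the fibredness hypothesis from a theorem of Conway. For a fibred knot of genus $g$, we sharpen Conway's mirror duality to an identity at individual slopes and at every order in $U$, and show that the contact classes can only pass from zero to non-zero at slopes with numerator at most $2g-1$. As applications, every negative surgery on a knot with irreducible exterior in an L-space carries a tight contact structure, and every finite vanishing order of the contact class occurs.
\end{abstract}

\maketitle

\section{Introduction}

Admissible transverse surgery discards a neighbourhood of a transverse knot and closes up what is left by a contact cut. It can turn an overtwisted contact manifold into a tight one, and one would like to know when it does. We study this question through the Ozsv\'ath--Szab\'o classes $\chat(\xi)\in\HFhat(-M)$, $c^+(\xi)\in HF^+(-M)$ and $\cred(\xi)\in HF_{\rm red}(-M)$ of a closed contact manifold $(M,\xi)$. Each is the image of the one before, and all vanish if $\xi$ is overtwisted \cite{OScontact}.

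Conway treated the case of a fibred knot $K\subset M$, sitting in the contact structure $\xi_K$ that it supports. Let $K_r\subset M_r(K)$ be the dual knot of $r$-surgery, and let $\overline K$ be $K$ viewed in $-M$. For $r<0$, the structure $\xi_{K_r}$ is an admissible transverse surgery on $K$, and \cite[Theorem~1.1]{Con} says that
\begin{align*}
c^+(\xi_{K_r})\neq0\text{ for all }r<0&\iff\cred(\xi_{\overline K})=0,\\
\cred(\xi_{K_r})\neq0\text{ for all }r<0&\iff c^+(\xi_{\overline K})=0.
\end{align*}
We improve this theorem in two directions.

First, we allow any null-homologous transverse knot $T\subset(M,\xi)$. Fix a Seifert surface of minimal genus $g$, and put $a=(sl(T)+1)/2$. Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} define a class $\LL(T)\in HFK^-(-M,T,a)$. Let $\cC$ be the full knot Floer complex of $T\subset-M$, with power series coefficients in $U$, and let
\[
\rho: H_*\big(\cC\{i\le0,\ j\le a\}\big)\longrightarrow H_*\big(\cC\{i\le0,\ j=a\}\big)=HFK^-(-M,T,a)
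\]
be induced by projection.

\begin{thm}\label{main}
Let $T$ be a null-homologous transverse knot in a closed contact $3$-manifold.
\begin{enumerate}
\item Every admissible transverse surgery on $T$ has $c^+\neq0$ if and only if $\LL(T)$ is not the image under $\rho$ of a $U$-torsion class.
\item Every admissible transverse surgery on $T$ has $\cred\neq0$ if and only if $\LL(T)$ is not in the image of $\rho$.
\end{enumerate}
In both cases one surgery decides the matter: Legendrian surgery on any Legendrian approximation $L$ of $T$ with $tb(L)\le-\max\{1,\ g+(|sl(T)|-1)/2\}$.
\end{thm}

Behind this is a formula for the contact class itself, Theorem~\ref{formula}, which also covers rationally null-homologous knots.

Two earlier results go beyond fibred knots. Matkovi\v c \cite{Mat} showed that $\LL(T)\neq0$ is necessary for all of these surgeries to have $\chat\ne0$, and observed that it is not sufficient. Li, Wan and Zhou \cite{LWZ}, extending \cite{WZ}, showed that it is sufficient for the corresponding Legendrian surgeries when $M=S^3$ and $sl(T)=2g-1$. For positive contact surgeries, see \cite{MT}.

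Our second improvement concerns fibred knots, and replaces the two equivalences above by an identity at each slope. Define the \emph{height} of a contact structure by
\[
h(\xi)=\begin{cases}
-1/(k+1)&\text{if $k\ge0$ is least such that $\chat(\xi)$ dies in }H_*(\ker U^{k+1}\subset CF^+),\\
0&\text{if $c^+(\xi)\neq0$ and $\cred(\xi)=0$},\\
1/(k+1)&\text{if $k\ge0$ is greatest such that }c^+(\xi)\in U^kHF^+.
\end{cases}
\]
The integer $k$ in the first line is the \emph{vanishing order} of \cite[Section~5]{Con}, and the one in the last line was studied by Karakurt \cite{Kar}. The classes $\chat$, $c^+$ and $\cred$ are non-zero precisely when $h>-1$, $h\ge0$ and $h>0$, respectively.

Order the non-zero slopes by declaring $s\prec t$ when $-1/s<-1/t$. For a knot of genus $g\geq1$, call a slope \emph{short} if its numerator has absolute value at most $2g-1$. In particular, $\infty=1/0$ is short.

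\begin{thm}\label{fibred}
Let $K\subset M$ be a null-homologous fibred knot of genus $g\ge1$. If $s\prec t$ and no short slope lies strictly between them, then
\[
h(\xi_{K_t})=-h(\xi_{\overline{K_s}}).
\]
In particular:
\begin{enumerate}
\item $h(\xi_{K_r})=-h(\xi_{\overline K})$ for every $r\le1-2g$.
\item $h(\xi_{K_r})=h(\xi_K)$ for every $r>2g-1$.
\item $h(\xi_{K_r})$ is non-decreasing with respect to $\prec$. For each of $\chat$, $c^+$ and $\cred$, there is a short slope $r_0$ such that this class is non-zero for $\xi_{K_r}$ exactly when $r\succ r_0$.
\end{enumerate}
\end{thm}

The version for rationally fibred knots is Theorem~\ref{rationalfibred}. Conway's theorem is what remains of (1) and monotonicity if one records only the sign of $h$. In \cite[Theorem~5.2]{Con} the finite orders are compared up to an error of one, and for sufficiently negative integers $r$. The transition slopes in \cite[Corollary~3.2]{Con} are defined as infima; by (3) they are rational, with numerator bounded by the genus. Part (2) extends the non-vanishing results of \cite[Theorem~1.2]{HP} and \cite[Theorem~1.6]{Con2}, and makes \cite[Corollary~1.7]{Con} effective.

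\begin{example}
The bound $2g-1$ is sharp in every genus. Let $\overline K$ be the positive torus knot $T_{2,2g+1}$, so that $h(\xi_{\overline K})=0$. The manifold $S^3_{2g-1}(\overline K)$ has no tight contact structure \cite{LS}, so (2) fails for $\overline K$ at $r=2g-1$. Taking $s=1-2g$ in Theorem~\ref{fibred} then gives $h(\xi_{K_r})=1$ for $1-2g<r<0$, whereas $h(\xi_{K_r})=0$ for $r\le1-2g$.
\end{example}

We give three applications. Negative surgeries are known to carry tight contact structures for fibred knots in L-spaces \cite{Con} and for all knots in $S^3$ \cite{LWZ}. The following contains both results.

\begin{cor}\label{lspace}
Let $K$ be a knot with irreducible exterior in an L-space $M$. For every $r$ less than the rational Seifert slope, $M_r(K)$ carries a contact structure with $c^+\neq0$.
\end{cor}

Next, Theorem~\ref{main} obstructs planarity for Legendrian knots of any knot type. For approximations of bindings, this is \cite[Corollary~1.6]{Con}.

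\begin{cor}\label{planar}
If a null-homologous Legendrian knot $L\subset(M,\xi)$ lies on a page of a planar open book supporting $\xi$, then $\LL(L)$ is in the image of $\rho$, for either orientation of $L$.
\end{cor}

Finally, Conway asked whether $c^+=0$ forces $\chat=0$. Cavallo and Matkovi\v c \cite{CM} found Seifert fibred counterexamples. The strategy proposed in \cite[Section~5.1]{Con}, applied to Karakurt's examples, already gives unbounded vanishing orders. With Theorem~\ref{fibred} it gives each order exactly.

\begin{cor}\label{orders}
For every $k\ge1$ there is a tight contact structure on a closed hyperbolic $3$-manifold with $\chat\neq0$, $c^+=0$, and vanishing order $k$.
\end{cor}

Section~\ref{background} collects the background. Section~\ref{adjacent} compares the knot Floer complexes of two adjacent Dehn fillings, and is the technical core of the paper. We apply it to transverse knots in Section~\ref{transverse}, to fibred knots in Section~\ref{fibredsection}, and to L-spaces in Section~\ref{lspaces}. Section~\ref{questions} lists two problems left open.

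\section{Background}\label{background}

We take for granted the basics of knot Floer homology \cite{OShfk,OSrational}, open books and convex surfaces. All Floer groups have coefficients in $\F=\Z/2\Z$.

\subsection{Heegaard Floer Homology and Heights}

Let $C$ be a finitely generated, free, $\Z/2\Z$-graded chain complex over $\F[[U]]$, such as the completion of $CF^-(Y)$, and put $\widehat C=C/UC$. Then $C$ is a direct sum of copies of $\F[[U]]$ and of complexes with two generators and $\bd b_1=U^mb_0$. It follows that a chain map which is an isomorphism on $H_*(C)$, or on $H_*(\widehat C)$, is a homotopy equivalence.

For $k\ge0$, let $B^k(C)\subset H_*(\widehat C)$ consist of the classes represented by some $q\in C$ with $U^kq\in\bd C$. Let $Z^k(C)$ consist of those represented by some $q$ with $\bd q\in U^{k+1}C$. Then
\[
0=B^0\subset B^1\subset\cdots\subset Z^1\subset Z^0=H_*(\widehat C).
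\]
Define the height $h(y)\in\{0,\pm1,\pm\frac12,\dots\}$ of $y\in H_*(\widehat C)$ by
\[
h(y)\le-\tfrac1{k+1}\iff y\in B^k,\qquad h(y)\ge\tfrac1{k+1}\iff y\notin Z^{k+1}.
\]
Chain maps do not increase height, so homotopy equivalences and inclusions of summands preserve it. The following facts are checked one summand at a time.
\begin{itemize}
\item $h(y)\le0$ if and only if $y$ is represented by a cycle of $C$, and $h(y)<0$ if and only if it is represented by a cycle that is $U$-torsion in $H_*(C)$.
\item For the dual complex $C^*$, the annihilator of $B^k(C)$ is $Z^k(C^*)$, and the annihilator of $Z^k(C)$ is $B^k(C^*)$.
\item Under the identification $CF^+=C[U^{-1}]/UC$, we have $h(\chat(\xi))=h(\xi)$.
\end{itemize}

\subsection{Knot Floer Homology}

Let $K\subset M$ be a framed, rationally null-homologous knot with exterior $X$. Fix a connected, incompressible rational Seifert surface $\Sigma\subset X$ that minimises the Thurston norm in its class. A fibre will do, as will a Seifert surface of minimal genus. Let $f$ be its boundary slope, and put
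\[
e=-\chi(\Sigma)/2.
\]
All other slopes in this paper are different from $f$. Orient a curve of slope $r$ so that its intersection number $p_r$ with $\Sigma$ is positive, and use $\Sigma$ to orient all the knots $K_r$. We write $s\prec t$ if $1/(f-s)<1/(f-t)$, and call $r$ \emph{short} if $p_r\le2e$. This agrees with the introduction. Only finitely many short slopes lie between two given slopes.

Two slopes are \emph{adjacent} if they have distance one. Any $s\prec t$ are joined by an increasing Farey sequence of adjacent slopes. Insert between each consecutive pair the slope of their sum. In the resulting sequence, which we call a \emph{good chain}, consecutive slopes have different values of $p$, and the larger value belongs to a slope strictly between $s$ and $t$.

Let $\cC=\cC^r$ be the complex of a doubly pointed diagram for $K_r\subset-M_r(K)$, over $\F((U))$, with discs weighted by $U^{n_w}$. The symmetrised Alexander grading $A$ defined by $\Sigma$ satisfies $A(\x)-A(\y)=n_z-n_w$ for a disc from $\x$ to $\y$. The element $U^m\x$ has filtration $(i,j)=(-m,A(\x)-m)$. It is convenient to rescale $A$ to the \emph{level}
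\[
\ell(\x)=p_r\big(A(\x)-\tfrac12\big).
\]
In these terms, detection of the Thurston norm reads as follows. (For reducible $X$, one also uses the K\"unneth formula.)

\begin{thm}[\cite{Ni,Juh}]\label{support}
The greatest and least levels at which $\HFKhat(-M_r(K),K_r)$ is non-zero are $e$ and $-e-p_r$. If $\Sigma$ is a fibre, the group at level $e$ is $\F$.
\end{thm}

We write $\Top=\frac12+e/p_r$ for the Alexander grading of level $e$. Given $a\in\Q$, we use the generators with $A\equiv a\pmod\Z$ to form
\[
\cA_a=\cC\{i\le0,\ j\le a\},\qquad\cB_a=\cC\{j\le a\},\qquad\cK_a=\cA_a/\cA_{a-1}.
\]
Here $H_*(\cK_a)=HFK^-(a)$, and $\cB_a$ is a summand of the completed $CF^-(-M_r(K))$ with basepoint $z$. Let $\rho:H_*(\cA_a)\to H_*(\cK_a)$ be the projection. Multiplication by $U$ identifies $\cK_a$ with the subcomplex $\cC\{i<0,\ j=a-1\}$ of $\widehat\cA_{a-1}$, and so induces
\[
\iota:H_*(\cK_a)\to H_*(\widehat\cA_{a-1}).
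\]
For $v\in H_*(\cK_a)$, let $\chat(v)\in\HFhat(-M_r(K))$ be the image of $\iota v$ under the inclusion $\cA_{a-1}\subset\cB_{a-1}$.

\begin{lem}\label{inclusion}
We have $h(\chat(v))\le h(\iota v)$. If $a$ has level $\sigma$ and $p_r>e+\sigma$, then $\cA_{a-1}\subset\cB_{a-1}$ is a homotopy equivalence, and equality holds.
\end{lem}
\begin{proof}
The inequality holds because the inclusion is a chain map. The quotient $\cC\{i>0,\ j\le a-1\}$ is finite-dimensional, and involves only levels at most $\sigma-2p_r$. If $\sigma-2p_r<-e-p_r$, it is acyclic by Theorem~\ref{support}.
\end{proof}

The next lemma and Lemma~\ref{mirror} refine the diagram chase in \cite[Section~3]{Con}.

\begin{lem}\label{lifting}
We have $h(\iota v)\le0$ if and only if $v$ is in the image of $\rho$. We have $h(\iota v)<0$ if and only if $v$ is the image of a $U$-torsion class.
\end{lem}
\begin{proof}
Up to boundaries, the elements of $\cA_{a-1}$ that represent $\iota v$ are exactly the $Uq$, where $q\in\cA_a$ projects to a cycle representing $v$. Such an element $Uq$ is a cycle if and only if $q$ is. Since $\cA_a$ and $\cA_{a-1}$ agree once $U$ is inverted, $Uq$ is torsion in $H_*(\cA_{a-1})$ if and only if $q$ is torsion in $H_*(\cA_a)$.
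\end{proof}

\subsection{Transverse Surgery and Open Books}

A standard neighbourhood of a transverse knot $T$ is foliated away from $T$ by tori with linear characteristic foliation, whose slope increases from $-\infty$. Admissible transverse $r$-surgery is the contact cut along the torus of slope $r$. We use the following facts.
\begin{enumerate}
\item[(S1)] A leaf of integer slope $n$ is a Legendrian approximation of $T$, and Legendrian surgery on it is admissible transverse $(n-1)$-surgery. A standard neighbourhood of an approximation with contact framing $n$ allows admissible transverse $r$-surgery on $T$ for all $r<n$, and $r=n-1$ gives its Legendrian surgery \cite{BE}.
\item[(S2)] Admissible transverse surgery on any transverse knot preserves the non-vanishing of $c^+$ and of $\cred$ \cite[Lemma~2.9]{Con}.
\item[(S3)] If $K$ is rationally fibred, so is $K_r$. It supports a contact structure $\xi_{K_r}$, which for $r<f$ is admissible transverse $r$-surgery on $K\subset(M,\xi_K)$ \cite{BEVHM}.
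\end{enumerate}

\subsection{Contact and Legendrian Elements}\label{elements}

Suppose that $K$ is rationally fibred, and let $v_r$ generate $H_*(\cK^r_{\Top})\cong\F$. By \cite{OScontact,HP}, the contact class of a rational open book is the image in $\HFhat$ of the first non-trivial step of the knot filtration. Thus $\chat(v_r)=\chat(\xi_{K_r})$. Dually, the projection of $\cC\{i=0\}$ to its top Alexander grading, viewed as an element of $\HFhat(M_r(K))$, is $\chat(\xi_{\overline{K_r}})$. Both statements hold up to conjugation, which does not affect height.

\begin{lem}\label{mirror}
If $K$ is rationally fibred, then $h(\iota v_r)=-h(\xi_{\overline{K_r}})$.
\end{lem}
\begin{proof}
Replace $\cC$ by a reduced model. Then $Q=\cA_{\Top}$ equals $\cC\{i\le0\}$, and $P=\cA_{\Top-1}$ is the kernel of the projection $\pi:Q\to\F$. The class $[\pi]\in H_*(\widehat{Q^*})$ is $\chat(\xi_{\overline{K_r}})$. Up to boundaries, the representatives of $\iota v_r$ are the $Uq$ with $\pi(q)=1$.

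We may take $q$ homogeneous for the $\Z/2\Z$-grading, and all elements of $Q$ of the opposite parity lie in $P$. Hence $U^k(Uq)\in\bd P$ if and only if $U^{k+1}q\in\bd Q$, and $\bd(Uq)\in U^{k+2}P$ if and only if $\bd q\in U^{k+1}Q$. Therefore, for all $k\ge0$,
\begin{align*}
\iota v_r\in B^k(P)&\iff\pi(B^{k+1}(Q))\neq0\iff[\pi]\notin Z^{k+1}(Q^*),\\
\iota v_r\in Z^{k+1}(P)&\iff\pi(Z^{k}(Q))\neq0\iff[\pi]\notin B^{k}(Q^*).
\end{align*}
This says that $h(\iota v_r)=-h([\pi])$.
\end{proof}

We now recall the LOSS invariant of an oriented Legendrian knot $L\subset(M,\xi)$. Put $L$ on a page $G$ of a supporting open book with monodromy $\phi$. Choose a basis of arcs $a_1,\dots,a_k$ such that $L$ meets $a_1$ once and misses the others, and let $b_i$ be the usual push-off of $a_i$, meeting it in a point $c_i$. The curves $b_i\cup\phi(b_i)$, followed by the doubles of the $a_i$, give an admissible diagram for $-M$ on $G\cup-G$. Put $z$ outside the thin strips of $G$, and put $w$ in one of the two thin strips between $a_1$ and $b_1$, according to the orientation of $L$.

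The generator $\bm c=\{c_i\}$ is a cycle when discs may not cross $z$. Its class in $H_*(\cK_{A(\bm c)})$ is $\LL(L)$, and its class in $\HFKhat$ is $\widehat\LL(L)$. By \cite{HKMclass}, $\chat(\LL(L))=\chat(\xi)$. We also need the following.
\begin{enumerate}
\item[(L1)] $\LL(L)$ is independent of choices and unchanged by negative stabilisation, so it defines an invariant $\LL(T)$ of the transverse push-off \cite{LOSS}. The identifications are induced by moves of doubly pointed diagrams, so they commute with $\rho$ and $\iota$.
\item[(L2)] $2A(\bm c)=tb(L)-rot(L)+1$ \cite[Theorem~1.6]{OSt}.
\item[(L3)] Attach to the exterior of $L$ a basic slice that makes the dividing curves meridional. The sutured contact class $EH$ of the result is $\widehat\LL(L)$ for one sign of the slice, and $\widehat\LL(-L)$ for the other \cite{SV}.
\end{enumerate}
These sources take $L$ to be null-homologous. Their arguments carry over to rationally null-homologous knots, with the rational $tb$ and $rot$; see \cite[Section~3]{LWZ} for (L1) and (L2), and note that the proof of (L3) uses no Seifert surface. We use this extension only in Corollary~\ref{lspace}, and only when $K$ is not null-homologous.

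\section{Adjacent Slopes}\label{adjacent}

Throughout this section, $s\prec t$ are adjacent slopes, $p=p_t$, $p'=p_s$, and $p\neq p'$. We study the triangle map from $\cC^t$ to $\cC^s$ that underlies the large surgery formula \cite{OShfk,OSrational,HL}. We need it to be an equivalence in an explicit range, in non-torsion Spin$^c$ structures, and in a diagram that comes from an open book. We therefore argue with exact triangles instead of a winding region.

For $W=0$, the triangle below is the bypass triangle, in the form found in Eftekhary's work \cite{Eft}. Using gradings to find its stable range is an idea that appears in \cite{Golla,EVZ,LY}. The bounds were suggested by the immersed curve picture of \cite{HRW}.

\subsection{The Diagram}

Let $(S,\bm\alpha,\bm\beta)$ be a Heegaard diagram for $-X$, so that $\bm\beta$ has one curve fewer than $\bm\alpha$. Let $\gamma,\gamma'\subset S\setminus\bm\beta$ be oriented curves of slopes $t,s$ that meet in a single point $\theta$. Since $s\prec t$, we have $\gamma\cdot\gamma'=+1$. (For $s=\infty$ and $t=-n$, this is the usual triple for $+n$-surgery on $\overline K$.) In a small disc $D$ about $\theta$, disjoint from $\bm\alpha$ and $\bm\beta$, mark the quadrants $w,z,u,d$ as in Figure~\ref{local}.

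\begin{figure}[htbp]
\begin{tikzpicture}
\draw[->] (-1.5,-1.5)--(1.5,1.5) node[right]{$\gamma$};
\draw[->] (1.5,-1.5)--(-1.5,1.5) node[left]{$\gamma'$};
\draw[->,dashed] (-1.7,.55)--(1.7,.55) node[right]{$\gamma''$};
\node at (-.9,-.05) {$w$};
\node at (.9,-.05) {$z$};
\node at (0,1.1) {$u$};
\node at (0,-.9) {$d$};
\fill (0,0) circle (1.3pt);
\end{tikzpicture}
\caption{The disc $D$. The central point is $\theta$.}\label{local}
\end{figure}

With basepoints $w,z$, the systems $\bm\beta\cup\gamma$ and $\bm\beta\cup\gamma'$ give diagrams for $K_t$ and $K_s$. As usual, repeated copies of $\bm\beta$ are small Hamiltonian translates, and triangles have their third corner at the top generator. Our only assumption on the diagram is admissibility: non-zero periodic domains that vanish on $D$ have multiplicities of both signs. The corner at $\theta$ forces every triangle to satisfy
\begin{equation}\label{corner}
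n_u+n_d=n_w+n_z+1.
\end{equation}
Reversing $\Sigma$ rotates the picture by $\pi$. This exchanges $w$ with $z$ and $u$ with $d$, and negates $A$. We call this symmetry \emph{rotation}.

Draw a third curve $\gamma''$ as follows. It crosses from $\gamma'$ to $\gamma$ between $\theta$ and $u$, runs once along the right side of $\gamma$, and then runs backwards along the left side of $\gamma'$. It is homologous to $\gamma-\gamma'$, and with the basepoints $u,z$ it describes the dual knot of a slope with $p''=|p-p'|$. Each of the three curves is divided into a short edge, inside $D$, and a long edge. The short edges bound a small triangle, and the long edges bound an embedded triangle $\Delta$ containing $d$. If $\bm\alpha$ is erased, then $w$, $z$ and $u$ lie in a single region, outside both triangles.

Now count polygons with $n_u=n_z=0$, weighted by $W^{n_w}$ for a formal variable $W$. The points $u,z$ are on opposite sides of $\gamma$ and of $\gamma''$, and on the same side of $\gamma'$. We obtain an exact triangle of $\F[[W]]$-modules
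\begin{equation}\label{triangle}
\cdots\to\HFKhat(\gamma'')[[W]]\xrightarrow{\ \Psi\ }\HFKhat(\gamma)[[W]]\xrightarrow{\ \Phi\ }HFK^-(\gamma')\to\cdots,
\end{equation}
where the last term is completed. Indeed, the proof of the surgery exact triangle in \cite[Section~4]{OSbranched} uses associativity, isotopy invariance, and counts of polygons with no side on $\bm\alpha$. For those polygons $n_w=n_z=n_u$, so their counts are the same as in that proof.

\subsection{Gradings}

Let $\omega$ be a closed $1$-form on $S$ that represents the class dual to $\Sigma$ and vanishes near $\bm\beta$. Choose primitives $\zeta_\alpha$ on $\bm\alpha$ and $\zeta_\Delta$ on $\Delta$. A generator $\x$ of any of the three diagrams has exactly one coordinate $x_0$ on a long edge. Put
\[
H(\x)=\zeta_\Delta(x_0)-\sum_{x\in\x}\zeta_\alpha(x).
\]
Suppose that the boundary of a disc or triangle from $\x$ to $\y$ has multiplicities $m,m',m''$ on the short edges of $\gamma,\gamma',\gamma''$. After subtracting $m\gamma+m'\gamma'+m''\gamma''$, the part of the boundary on these three curves lies in $\bd\Delta$. So Stokes' theorem gives
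\begin{equation}\label{stokes}
H(\y)-H(\x)=pm+p'm'+(p-p')m''.
\end{equation}
Figure~\ref{local} gives the multiplicities for the three kinds of triangle:
\[
\begin{array}{c|ccc}
&m&m'&m''\\\hline
\gamma\to\gamma'&n_u-n_z&n_w-n_u&0\\
\gamma'\to\gamma''&0&n_w-n_z&n_u-n_z\\
\gamma''\to\gamma&n_w-n_z&0&n_u-n_w
\end{array}
\]
When $n_u=n_z=0$, the right side of \eqref{stokes} is $p'n_w$ in every row. Hence all maps in \eqref{triangle} preserve $H$, provided that $W$ has degree $-p'$.

Within one diagram, a difference $H(\x)-H(\y)$ is the intersection number of $\Sigma$ with the usual $1$-cycle joining $\x$ and $\y$. So $H=\ell+\text{const}$ on the diagrams of $\gamma$ and $\gamma'$, the sign being fixed by \eqref{stokes} for discs. On the diagram of $\gamma''$ we have $H=\pm\ell+\text{const}$, with the plus sign if $p>p'$.

Let $F_d,F_u:\HFKhat(\gamma)\to\HFKhat(\gamma')$ count the triangles with $n_w=n_z=0$ and with $n_d=1$ or $n_u=1$, respectively.

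\begin{lem}\label{levels}
Every triangle $\psi$ from a generator $\x$ of $\cC^t$ to a generator $\y$ of $\cC^s$ satisfies
\begin{equation}\label{sigma}
\ell(\x)+p(n_u-n_z)=\ell(\y)+p'(n_u-n_w).
\end{equation}
In particular, $F_d$ preserves levels and $F_u$ raises them by $p-p'$. Moreover, $F_d$ is an isomorphism at all levels greater than $e-\min(p,p')$.
\end{lem}
\begin{proof}
By \eqref{stokes}, the right side of \eqref{sigma} exceeds the left by a constant $\kappa$. Thus $F_d$ and $F_u$ raise levels by $\kappa$ and $\kappa+p-p'$.

Setting $W=0$ on the chain level in \eqref{triangle} gives an $H$-graded exact triangle of the three groups $\HFKhat$, in which $\Phi$ becomes $F_d$. Consider the smallest intervals containing their $H$-supports. By Theorem~\ref{support}, these have lengths $2e+p$, $2e+p'$ and $2e+|p-p'|$. One of the first two, call it $J$, is strictly longer than the other two, $J_1$ and $J_2$.

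By exactness, each support lies in the union of the other two. So each endpoint of the convex hull of $J\cup J_1\cup J_2$ belongs to at least two of the intervals. It cannot belong to both $J_1$ and $J_2$, for then $J_1\cup J_2$ would be too short to contain $J$. Hence $J$ is the whole convex hull, and it shares one endpoint with $J_1$ and the other with $J_2$.

In particular, the shift $\kappa$ matches the greatest levels of $\gamma$ and $\gamma'$, or else it matches their least levels. That is, $\kappa\in\{0,p-p'\}$. By rotation, the shift $\kappa+p-p'$ of $F_u$ lies in the same set. Since $p\neq p'$, we get $\kappa=0$.

So the supports for $\gamma$ and $\gamma'$ share their upper endpoint, and the support for $\gamma''$ shares its lower endpoint with $J$. Its upper endpoint is then lower than that of $J$ by $\max(p,p')-|p-p'|=\min(p,p')$. The last claim follows from exactness.
\end{proof}

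Write $\sigma(\psi)$ for the common value in \eqref{sigma}. By \eqref{corner}, rotation negates it. For the rest of the section, fix a number $\sigma$, and let
\[
a=\tfrac12+\sigma/p,\qquad a'=\tfrac12+\sigma/p'
\]
be the Alexander gradings of level $\sigma$ in $\cC^t$ and $\cC^s$.

\begin{lem}\label{half}
If $p>p'$ and $p>e-\sigma$, then counting triangles with $n_u=n_z=0$ gives an isomorphism from $\HFKhat(\gamma)$ at level $\sigma$ to $H_*(\cK^s_{a'})$.
\end{lem}
\begin{proof}
Since $p>p'$, the curve $\gamma''$ meets $\Sigma$ positively, and $\gamma''\cdot\gamma=+1$. So Lemma~\ref{levels} applies to the pair $(\gamma'',\gamma)$. At their crossing, $u$, $z$ and $w$ lie in the left, right and lower quadrants. By \eqref{corner} for this pair,
\[
\Psi=F''_u+WF''_d,
\]
where $F''_u$ lowers levels by $p'$, and $F''_d$ preserves levels and is an isomorphism above level $e-(p-p')$.

Write $V(\lambda)$ and $V''(\lambda)$ for $\HFKhat(\gamma)$ and $\HFKhat(\gamma'')$ at level $\lambda$. The graded piece of \eqref{triangle} that contains $V(\sigma)$ is
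\[
\cdots\to\bigoplus_{k\ge1}W^{k-1}V''(\sigma+kp')\xrightarrow{\ \Psi\ }\bigoplus_{k\ge0}W^kV(\sigma+kp')\xrightarrow{\ \Phi\ }H_*(\cK^s_{a'})\to\cdots,
\]
and both sums are finite. For $k\ge1$ we have $\sigma+kp'>e-(p-p')$. Thus $\Psi$, followed by projection to the summands with $k\ge1$, is a triangular matrix whose diagonal entries $WF''_d$ are isomorphisms. It follows that $\Psi$ is injective and that its image is complementary to $V(\sigma)$. By exactness, $\Phi$ restricts to an isomorphism on $V(\sigma)$.
\end{proof}

\subsection{The Comparison Map}

Define $F:\cC^t\to\cC^s$ by counting holomorphic triangles with $\sigma(\psi)=\sigma$, weighted by $U^{n_w}$. The data $\x$, $\y$ and $n_w$ determine all four multiplicities in $D$, so admissibility makes each coefficient finite. Splicing a disc onto any corner leaves $\sigma(\psi)$ unchanged, as it leaves one side of \eqref{sigma} unchanged. Hence $F$ is a chain map.

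\begin{prop}\label{comparison}
The map $F$ sends $\cA^t_a$ into $\cA^s_{a'}$, and $\cB^t_{a-1}$ into $\cA^s_{a'-1}$. It induces $F_*:H_*(\cK^t_a)\to H_*(\cK^s_{a'})$, and it takes $\chat(v)$ to $\iota(F_*v)$. Consequently
\begin{equation}\label{inequality}
h(\chat(v))\ge h(\iota(F_*v)).
\end{equation}
\begin{enumerate}
\item If $\sigma=e$, then $F_*$ is an isomorphism.
\item If $p>p'$ and $p>e+|\sigma|$, then $F:\cB^t_{a-1}\to\cA^s_{a'-1}$ is a homotopy equivalence, and equality holds in \eqref{inequality}.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that a triangle counted by $F$ takes an element of filtration $(i,j)$ to one of filtration $(i',j')$. By \eqref{sigma}, $A(\x)=a+n_z-n_u$ and $A(\y)=a'+n_w-n_u$. Together with \eqref{corner}, this gives
\begin{equation}\label{filtration}
i'=i-n_w=(j-a+1)-n_d,\qquad j'-a'=(j-a)-n_z=i-n_u.
\end{equation}
All multiplicities are non-negative, so the two inclusions follow. If $q\in\cA^t_a$ lifts $v$, then $Uq$ represents $\chat(v)$, and $F(Uq)=UF(q)$ represents $\iota(F_*v)$. This proves \eqref{inequality}.

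If $\sigma=e$, then both groups $H_*(\cK)$ are the top groups of $\HFKhat$, and $F_*=F_d$. So (1) follows from Lemma~\ref{levels}.

For (2), Lemma~\ref{inclusion} reduces us to showing that $F:\widehat\cA^t_{a-1}\to\widehat\cA^s_{a'-1}$ is a quasi-isomorphism. This map respects the sequence
\[
0\to\cC\{i<0,\ j=a-1\}\to\widehat\cA_{a-1}\to\cC\{i=0,\ j\le a-1\}\to0
\]
and its counterpart for $s$ and $a'$. By Theorem~\ref{support} and the bound on $p$, the group $\HFKhat(\gamma)$ vanishes in all Alexander gradings in $a+\Z$ other than $a$ and $a-1$.

On the subcomplexes, $i<0$ and $j'=a'-1$, so \eqref{filtration} forces $i=-1$ and $n_u=n_z=0$. The map is therefore the projection to $\cC^t\{i=-1,\ j=a-1\}$, followed by the map of Lemma~\ref{half}. Both are quasi-isomorphisms.

On the quotients, $i'=0$ and $j\le a-1$, so \eqref{filtration} forces $j=a-1$ and $n_d=n_w=0$. The map is the projection to $\cC^t\{i=0,\ j=a-1\}$, followed by the rotated version of the map of Lemma~\ref{half}. Rotation replaces $\sigma$ by $-\sigma$, and $p>e+\sigma$, so again both are quasi-isomorphisms. The five lemma finishes the proof.
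\end{proof}

\section{Transverse Knots}\label{transverse}

We now compute the contact class of a Legendrian surgery, and deduce Theorem~\ref{main} and Corollary~\ref{planar}.

\begin{thm}\label{formula}
Let $L\subset(M,\xi)$ be an oriented, rationally null-homologous Legendrian knot with rational Thurston--Bennequin number $tb<0$, and let $a'$ be the Alexander grading of $\LL(L)$. Let $(M_L,\xi_L)$ be the result of Legendrian surgery on $L$. There is an $\F[[U]]$-linear chain map from a summand of the completed $CF^-(-M_L)$ to the complex $\cA_{a'-1}$ of $L\subset-M$, under which
\[
\chat(\xi_L)\longmapsto\iota(\LL(L)).
\]
If $1-tb>e/p_\infty+|a'-\frac12|$, it is a homotopy equivalence, so that $h(\xi_L)=h(\iota(\LL(L)))$.
\end{thm}
\begin{proof}
Let $s=\infty$ and let $t$ be the surgery slope. Then $s\prec t$ are adjacent, and $p=(1-tb)p'>p'$. Start with the diagram of Section~\ref{elements}. Let $\bm\alpha$ consist of the curves $b_i\cup\phi(b_i)$, let $\gamma'$ be the double of $a_1$, and let $\bm\beta$ consist of the remaining doubles.

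Legendrian surgery composes $\phi$ with a right-handed Dehn twist about $L$. Instead of twisting $\bm\alpha$ along the copy of $L$ in $-G$, apply the inverse twist to the other curves. This fixes $\bm\beta$, and turns $\gamma'$ into a curve $\gamma$ of slope $t$. Since $1-tb>0$, the curves $\gamma$ and $\gamma'$ run along $a_1$ in the same direction. Isotope $\gamma$ so that it meets $\gamma'$ only at a point $\theta$ on the side of the thin strip containing $w$.

We are now in the situation of Section~\ref{adjacent}. The diagram of $\gamma$ comes from an open book for $\xi_L$; let $\bm c'=\{c_i'\}$ be its contact generator. For each $i$, the three arcs in $G$ with index $i$ bound a small triangle. Its vertices are $c'_i$, $c_i$, and a coordinate $\theta_i$ of the top generator, with $\theta_1=\theta$. The first small triangle occupies the quadrant $d$. So the union $\psi_0$ of these triangles has $n_w=n_z=n_u=0$, and $\ell(\bm c')=\ell(\bm c)$ by \eqref{sigma}. Take $\sigma$ to be this level.

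As in \cite{HKMclass,OSt}, $\psi_0$ is the only non-negative triangle out of $\bm c'$ with $n_z=0$. To check this, fix $i$, and let $n$ be the multiplicity of such a triangle in the $i$th small triangle. Two of the six surrounding regions are parts of the region of $z$. Let $n_1$ and $n_3$ be the multiplicities across the sides $\theta_ic'_i$ and $c'_ic_i$, and let $n_2$ and $n_4$ be those opposite the vertices $\theta_i$ and $c_i$. The corner conditions are
\[
n+n_2=n_1+1,\qquad n=n_1+n_3+1,\qquad n+n_4=n_3+\epsilon,
\]
where $\epsilon=1$ if $c_i$ is a corner and $\epsilon=0$ otherwise. The first two give $n_2=n_3=0$ and $n\ge1$. The third then gives $n=\epsilon=1$, and so $n_1=n_4=0$. The triangle thus differs from $\psi_0$ by a periodic domain that vanishes on $G$. Every curve passes through $G$, so this domain is zero.

The class $\psi_0$ has a unique holomorphic representative, so $F_*[\bm c']=\LL(L)$. Since $\chat([\bm c'])=\chat(\xi_L)$, the theorem follows from Proposition~\ref{comparison}. The inequality in the statement is $p>e+|\sigma|$, divided by $p'$.
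\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $p_\infty=1$ and $e=g-\frac12$, and $a'-\frac12=sl(T)/2$ by (L2). So the hypotheses of Theorem~\ref{formula} hold for every approximation $L$ that satisfies the stated bound on $tb$. By (L1), $h(\xi_L)=h(\iota(\LL(T)))$ for all such $L$. By Lemma~\ref{lifting}, $c^+(\xi_L)\neq0$ is then equivalent to the condition on $\LL(T)$ in (1), and $\cred(\xi_L)\neq0$ is equivalent to the condition in (2).

Since $\xi_L$ is an admissible transverse surgery on $T$, the conditions are necessary. Conversely, consider an admissible transverse $r$-surgery. Inside the neighbourhood used to define it, choose a leaf $L$ of integer slope $n<r$ that satisfies the bound. By (S1), $\xi_L$ is the contact cut at slope $n-1$. The given surgery is therefore an admissible transverse surgery on the dual knot in $(M_L,\xi_L)$, and (S2) shows that the conditions are sufficient.
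\end{proof}

\begin{proof}[Proof of Corollary~\ref{planar}]
Negative contact surgeries on $L$ are planar \cite[Theorem~5.10]{Ona}, so they have $\cred=0$ \cite{OSS}. They include the Legendrian surgeries on all negative stabilisations of $L$ and of $-L$. Now apply Theorem~\ref{main}(2).
\end{proof}

\section{Fibred Knots}\label{fibredsection}

For a rationally fibred knot $K$, write $h_r=h(\xi_{K_r})$ and $\overline h_r=h(\xi_{\overline{K_r}})$. Recall that $r$ is short if $p_r\le-\chi(\Sigma)$, where $\Sigma$ is the fibre.

\begin{thm}\label{rationalfibred}
Let $K\subset M$ be rationally fibred.
\begin{enumerate}
\item $h_r\le-\overline h_r$ for every $r$, with equality if $r$ is not short.
\item If $s\prec t$ and no short slope lies strictly between them, then $h_t=-\overline h_s$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $h(\chat(v_r))=h_r$, and $h(\iota v_r)=-\overline h_r$ by Lemma~\ref{mirror}. So (1) is Lemma~\ref{inclusion} with $\sigma=e$.

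For (2), suppose first that $s$ and $t$ are adjacent, that $p_s\ne p_t$, and that the larger of the two exceeds $2e$. If the larger is $p_t$, both parts of Proposition~\ref{comparison} apply with $\sigma=e$. They give $F_*v_t=v_s$ and
\[
h_t=h(\chat(v_t))=h(\iota v_s)=-\overline h_s.
\]
If the larger is $p_s$, apply this argument to $\overline K$. Mirroring reverses $\prec$ and exchanges $h$ with $\overline h$, so we get $\overline h_s=-h_t$, which is the same identity.

In general, join $s$ to $t$ by a good chain $s_0\prec\dots\prec s_m$. None of its interior slopes is short, so each step is of the kind just treated. Using (1) at the interior slopes, we find
\[
h_{s_m}=-\overline h_{s_{m-1}}=h_{s_{m-1}}=\dots=h_{s_1}=-\overline h_{s_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibred}]
The displayed identity is Theorem~\ref{rationalfibred}(2). It shows that if $s\prec t$ are consecutive short slopes, then $h_r$ has the constant value $-\overline h_s$ for $s\prec r\preceq t$. The slopes $2g-1\prec\infty\prec1-2g$ are consecutive short slopes, which gives (1) and (2). Since $h_s\le-\overline h_s$, the function $h_r$ is non-decreasing.

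For large $n$, the monodromies of $K_{1/n}$ and of $\overline{K_{-1/n}}$ are those of $K$ and $\overline K$ composed with $n$ negative boundary twists. They are not right-veering, so they support overtwisted contact structures \cite{HKMright}. Thus $h_{1/n}=-1$, and $h_r=1$ for $r\succ-1/n$. Each of the conditions $h_r>-1$, $h_r\ge0$ and $h_r>0$ therefore fails for some slopes and holds for others, and it starts to hold immediately after a short slope.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{orders}]
Karakurt \cite{Kar} gives, for each $k\ge1$, a contact structure whose class $c^+$ lies in the image of $U^k$ but not of $U^{k+1}$. Its height is $1/(k+1)$. By \cite{CH}, it is supported by an open book with connected binding and pseudo-Anosov monodromy. Call the binding $\overline K$. By Theorem~\ref{fibred}(1), $h(\xi_{K_r})=-1/(k+1)$ for all $r\le1-2g$. All but finitely many of the manifolds $M_r(K)$ are hyperbolic, by Thurston's Dehn surgery theorem.
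\end{proof}

\section{Knots in L-Spaces}\label{lspaces}

To prove Corollary~\ref{lspace}, we need a Legendrian representative to play the role of the binding. For knots in $S^3$, Li, Wan and Zhou \cite{LWZ} produce one from sutured manifold theory, and we use the same tool.

\begin{lem}\label{existence}
Let $K$ be a knot in a rational homology sphere $M$, whose exterior $X$ is irreducible and not a solid torus. For some orientation, $K$ has a Legendrian representative $L$ in some contact structure on $M$, such that $|tb(L)|<1$ and $\LL(L)$ is a non-zero class in Alexander grading $\Top$.
\end{lem}
\begin{proof}
Give $X$ two meridional sutures. Decomposing along $\Sigma$ yields a taut sutured manifold, which has a sutured hierarchy \cite{Gabai}. Gluing back along the hierarchy gives a tight contact structure $\eta$ on $X$ in which $\Sigma$ is convex with boundary-parallel dividing set \cite{HKMconvex}. At each gluing, $EH$ is carried to $EH$ by the inclusion of a direct summand \cite[Section~6]{HKMsutured}. Hence $EH(\eta)\neq0$, and it lies in one of the two extreme Alexander gradings.

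Since $\Sigma$ is not a disc, a boundary-parallel dividing arc gives a bypass for $\bd X$ along the slope $f$. By \cite{Honda}, it splits off a basic slice whose inner dividing slope is adjacent to the meridian, and is the nearest such slope to $f$ on one side (it is $f$ itself if $f$ is an integer). What remains of $X$ is the exterior of a Legendrian knot $L$ in some contact structure on $M$. This knot has tight complement, and $|tb(L)|<1$. By (L3), we may orient $L$ so that $\widehat\LL(L)=EH(\eta)$. Thus $\LL(L)\neq0$, and its Alexander grading is $\pm\Top$.

If the grading were $-\Top$, then (L2) would give $rot=tb+2+2e/p_\infty$. But a Legendrian knot with tight complement satisfies $|rot|\le|tb|+2e/p_\infty$ \cite{BO}. Together these force $tb\le-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lspace}]
If $X$ is a solid torus, then $M_r(K)$ is $S^3$ or a lens space, and has a Stein fillable contact structure. Assume that it is not.

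For either orientation of $K$, the module $H_*(\cA^\infty_{\Top})$ is a summand of the completed $HF^-(-M)$, which has no torsion. By Lemma~\ref{lifting},
\begin{equation}\label{start}
h(\iota v)\ge0\quad\text{for every non-zero }v\in H_*(\cK^\infty_{\Top}).
\end{equation}
If $K$ is null-homologous, Lemma~\ref{existence} gives a representative with $tb=0$. Its transverse push-off admits admissible transverse $r$-surgery for every $r<0$, and all of these have $c^+\neq0$ by Theorem~\ref{main}(1).

In general, $r<f$ implies $\infty\prec r$, so we may join $\infty$ to $r$ by a good chain. At each step take $\sigma=e$. By Proposition~\ref{comparison} and Lemma~\ref{inclusion}, $F_*$ is an isomorphism and
\[
h(\iota v)\ge h(\chat(v))\ge h(\iota(F_*v)).
\]
Starting from \eqref{start}, we conclude that $h(\chat(v))\ge0$ for every non-zero $v\in H_*(\cK^r_{\Top})$. Now apply Lemma~\ref{existence} to $K_r\subset M_r(K)$. The contact structure $\xi$ that it provides has $\chat(\xi)=\chat(\LL(L))$, and so $h(\xi)\ge0$.
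\end{proof}

\section{Further Questions}\label{questions}

Everything in Section~\ref{adjacent} is measured against a rational Seifert surface. We do not know what should replace it for other knots.

\begin{question}
Is there an analogue of Theorem~\ref{main} for transverse knots of infinite order in homology?
\end{question}

By Theorem~\ref{fibred}, the monodromy of a genus-$g$ fibred knot determines a monotone step function $r\mapsto h(\xi_{K_r})$ with finitely many jumps, all at short slopes. The theorem restricts where the jumps occur, but not the values between them.

\begin{question}
Which step functions occur in genus $g$? In particular, are the finite vanishing orders bounded in terms of $g$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BEVHM} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012).

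\bibitem{BO} K. Baker and S. Onaran, \emph{Nonlooseness of nonloose knots}, Algebr. Geom. Topol. 15 (2015).

\bibitem{BE} J. Baldwin and J. Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. 357 (2013).

\bibitem{CM} A. Cavallo and I. Matkovi\v c, \emph{The hat and plus version of the Heegaard Floer contact invariant are not equivalent}, arXiv:2604.28170.

\bibitem{CH} V. Colin and K. Honda, \emph{Stabilizing the monodromy of an open book decomposition}, Geom. Dedicata 132 (2008).

\bibitem{Con} J. Conway, \emph{Tight contact structures via admissible transverse surgery}, arXiv:1508.00525.

\bibitem{Con2} J. Conway, \emph{Transverse surgery on knots in contact 3-manifolds}, arXiv:1409.7077.

\bibitem{Eft} E. Eftekhary, \emph{Floer homology and splicing knot complements}, Algebr. Geom. Topol. 15 (2015).

\bibitem{EVZ} J. Etnyre, D. S. Vela-Vick and R. Zarev, \emph{Sutured Floer homology and invariants of Legendrian and transverse knots}, Geom. Topol. 21 (2017).

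\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983).

\bibitem{Golla} M. Golla, \emph{Comparing invariants of Legendrian knots}, Quantum Topol. 6 (2015).

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.

\bibitem{HP} M. Hedden and O. Plamenevskaya, \emph{Dehn surgery, rational open books and knot Floer homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem{Honda} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem{HKMconvex} K. Honda, W. Kazez and G. Mati\'c, \emph{Convex decomposition theory}, Int. Math. Res. Not. (2002).

\bibitem{HKMright} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).

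\bibitem{HKMclass} K. Honda, W. Kazez and G. Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. 83 (2009).

\bibitem{HKMsutured} K. Honda, W. Kazez and G. Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. 176 (2009).

\bibitem{Juh} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008).

\bibitem{Kar} \c C. Karakurt, \emph{Contact structures on plumbed 3-manifolds}, Kyoto J. Math. 54 (2014).

\bibitem{LWZ} Z. Li, S. Wan and H. Zhou, \emph{Surgeries on knots and tight contact structures}, arXiv:2510.05294.

\bibitem{LY} Z. Li and F. Ye, \emph{$SU(2)$ representations and a large surgery formula}, preprint, 2021.

\bibitem{LOSS} P. Lisca, P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. 11 (2009).

\bibitem{LS} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three-manifolds, II}, J. Differential Geom. 75 (2007).

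\bibitem{MT} T. Mark and B. Tosun, \emph{Naturality of Heegaard Floer invariants under positive rational contact surgery}, J. Differential Geom. 110 (2018).

\bibitem{Mat} I. Matkovi\v c, \emph{On contact surgery and knot Floer invariants}, arXiv:2007.13684.

\bibitem{Ni} Y. Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. 13 (2009).

\bibitem{Ona} S. Onaran, \emph{Invariants of Legendrian knots from open book decompositions}, Int. Math. Res. Not. (2010).

\bibitem{OSt} P. Ozsv\'ath and A. Stipsicz, \emph{Contact surgeries and the transverse invariant in knot Floer homology}, J. Inst. Math. Jussieu 9 (2010).

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Planar open books and Floer homology}, Int. Math. Res. Not. (2005).

\bibitem{OShfk} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OScontact} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005).

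\bibitem{OSbranched} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{OSrational} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{SV} A. Stipsicz and V. V\'ertesi, \emph{On invariants for Legendrian knots}, Pacific J. Math. 239 (2009).

\bibitem{WZ} S. Wan and H. Zhou, \emph{Negative contact surgery on Legendrian non-simple knots}, arXiv:2405.00855.

\end{thebibliography}

\end{document}
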